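\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\spanQ}{\operatorname{span}_{\Q}}

\begin{document}

\title{A short proof of the characterization\\ of Benford's Law for linear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By a theorem of Berger, all non-trivial signals of a linear flow on $\R^d$
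obey Benford's Law if and only if the spectrum of the flow is exponentially
nonresonant. A short, elementary proof is given. Sufficiency comes from the
Weierstrass Approximation Theorem, and necessity from an average over Gaussian
signals. The same argument settles the case of almost every observable, and the
genericity of nonresonance is derived in a few lines.

\medskip\noindent
{\bf Keywords.} Benford function, linear flow, exponential nonresonance,
random trigonometric polynomial.

\noindent
{\bf MSC2020.} 34A30, 37A44, 11J71, 42A05.
\end{abstract}

\section{Introduction}

Let $\phi$ be a linear flow on $\R^d$, so that $\phi_t=e^{tA}$ for a unique
matrix $A\in\R^{d\times d}$, and write $\sigma(\phi)=\sigma(A)\subset\C$ for the
set of eigenvalues of $A$. Each linear functional $H:\R^{d\times d}\to\R$, or
\emph{observable}, turns the flow into a real-valued \emph{signal}
$H(\phi_\bullet)$. This note concerns the question of when all signals, other
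than the zero function, follow \emph{Benford's Law} (BL), the logarithmic
distribution of significant digits.

Sufficient conditions were given by several authors; see \cite{B05} and the
references in \cite{B15}. Berger and Eshun \cite{BE} found a necessary and
sufficient condition in discrete time, and Eshun \cite{Esh} applied it to
differential equations. For flows, the complete answer is due to Berger
\cite[Thm.3.2]{B15} and is restated as Theorem \ref{main} below. His proof of
sufficiency samples the flow at the times $n\delta$, invokes the discrete-time
theorem for almost every $\delta$, and returns to continuous time through a
Tauberian theorem. His proof of necessity relies on the following fact: For
$p_1,\dots,p_L\in\Z$ and $\alpha\in\R\setminus\{0\}$, some
$u\in\R^L\setminus\{0\}$ makes the function
\begin{equation}\label{old}
x\mapsto\sum\nolimits_{\ell=1}^L p_\ell x_\ell+\alpha\ln\Big|
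\sum\nolimits_{\ell=1}^L u_\ell\cos(2\pi x_\ell)\Big|
\end{equation}
on $\R^L/\Z^L$ non-uniformly distributed mod $1$. This fact has a long proof,
to which the appendix of \cite{BE} is devoted. The argument presented here uses
none of these three results, nor equidistribution on higher-dimensional tori.
Beyond textbook analysis and linear algebra, it requires only Weyl's criterion.

To see how the argument works, consider a signal $e^{rt}P(t)$, where $P\ne0$ is
a real trigonometric polynomial. By Weyl's criterion, BL amounts to the
vanishing of the mean value of $e^{\imath rst}|P(t)|^{\imath s}$ for certain
$s>0$. Nonresonance says that $e^{\imath rst}P(t)^n$ has mean zero for all $n$
and all $P$ with the relevant frequencies. Polynomial approximation leads from
the powers $x^n$ to $|x|^{\imath s}$. The difficulty lies in going back. To do
so, add to $P$ a random trigonometric polynomial that has the same frequencies
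and is standard normal at each instant. Taking expectations replaces
$|x|^{\imath s}$ by an entire function which is not a polynomial, and the Taylor
series of that function recovers infinitely many powers. Smoothing a
non-polynomial function in order to extract powers from it is a known device in
approximation theory; see Leshno, Lin, Pinkus and Schocken \cite{LLPS}. The
point here is that the smoothing can be done within the space of signals.

Section \ref{s2} collects the definitions and three simple lemmas. Section
\ref{s3} contains the argument just outlined (Proposition \ref{key}) and deduces
from it Berger's characterization, both for every and for almost every
observable. Section \ref{s4} gives a brief proof of his result that resonant
flows are exceptional.

\section{Definitions and basic tools}\label{s2}

Throughout, $b\ge2$ is an integer, $\N=\{1,2,\dots\}$, $\R^+=[0,+\infty)$, and
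$\lambda$ is Lebesgue measure. For real $s$, let
$|x|^{\imath s}=e^{\imath s\ln|x|}$ if $x\neq0$, and $|0|^{\imath s}=0$. For a
bounded measurable $u:\R^+\to\C$, write
\[
M_T(u)=\frac1T\int_0^Tu(t)\,{\rm d}t\,,\qquad M(u)=\lim_{T\to+\infty}M_T(u)\,,
\]
provided the limit exists. Since $|M_T(u)|\le\sup|u|$, the mean $M$ commutes with
uniform limits. Also, for real $\omega$, the mean $M(e^{\imath\omega t})$ equals
$1$ if $\omega=0$, and $0$ otherwise.

The \emph{significand} $S_b(x)$ of $x\ne0$ is the number in $[1,b)$ for which
$|x|/S_b(x)$ is an integer power of $b$; in addition, $S_b(0)=0$.

\begin{defn}
A measurable function $f:\R^+\to\R$ is \emph{$b$-Benford} if, for each
$a\in[1,b)$, the proportion $T^{-1}\lambda(\{t\in[0,T]:S_b(f(t))\le a\})$ tends
to $\log_ba$ as $T\to+\infty$.
\end{defn}

Weyl's criterion \cite[Thm.I.9.2]{KN} states that a measurable $h:\R^+\to\R$ is
continuously uniformly distributed mod $1$ if and only if
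$M(e^{2\pi\imath qh})=0$ for all $q\in\N$. Now $\log_bS_b(x)$ is the fractional
part of $\log_b|x|$ whenever $x\neq0$; cf.\ \cite{Dia}. Hence, for every
measurable $f$ that is non-zero almost everywhere,
\begin{equation}\label{weyl}
f\text{ is $b$-Benford}\quad\Longleftrightarrow\quad
M\bigl(|f|^{\imath s}\bigr)=0\quad\forall s\in\frac{2\pi}{\ln b}\,\N\,.
\end{equation}

The spectral condition of \cite{B15} is as follows.

\begin{defn}\label{defres}
A set $\cZ\subset\C$ is \emph{$b$-nonresonant} if, for every $R>0$ that is the
modulus of an element of $\cZ$, the set
\[
\Delta=\Bigl\{1+\frac{\arg z-\arg w}{2\pi}:z,w\in\cZ,\ |z|=|w|=R\Bigr\}\,,
\]
with arguments taken in $(-\pi,\pi]$, satisfies $\Delta\cap\Q=\{1\}$ and
$\log_bR\notin\spanQ\Delta$. The set $\cZ$ is \emph{exponentially
$b$-nonresonant} if $e^{t\cZ}=\{e^{tz}:z\in\cZ\}$ is $b$-nonresonant for some
$t\in\R^+$.
\end{defn}

For spectra, this condition has a more convenient form, observed in
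\cite[Lem.2.11]{B15}. A proof is included for completeness.

\begin{lem}\label{res}
Let $\cZ\subset\C$ be finite, non-empty and closed under complex conjugation.
For $r\in\Re\cZ$, let $\Omega_r=\{\omega\in\R:r+\imath\omega\in\cZ\}$. Then $\cZ$
is exponentially $b$-nonresonant if and only if
\[
r\notin W_r:=\frac{\ln b}{\pi}\spanQ\Omega_r\quad\forall r\in\Re\cZ\,.
\]
\end{lem}

\begin{proof}
The set $e^{0\cZ}=\{1\}$ is not $b$-nonresonant, so let $t>0$. The moduli
occurring in $e^{t\cZ}$ are $R=e^{tr}$ with $r\in\Re\cZ$. The corresponding set
$\Delta$ contains $1$ and consists, up to integers, of the numbers
$t(\omega-\omega')/(2\pi)$ with $\omega,\omega'\in\Omega_r$. Thus
$\Delta\cap\Q\ne\{1\}$ requires $t(\omega-\omega')\in\pi\Q$ for some
$\omega\ne\omega'$, which happens for only countably many $t$. Moreover,
$\Omega_r=-\Omega_r$ gives $\spanQ\Delta=\Q+(t/\ln b)W_r$, and therefore
\[
\log_bR\in\spanQ\Delta\quad\Longleftrightarrow\quad
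t(r-w)\in\Q\ln b\ \text{ for some }w\in W_r\,.
\]
This holds for every $t$ if $r\in W_r$, and for only countably many $t$
otherwise. Since $\Re\cZ$ is finite, the claim follows.
\end{proof}

A \emph{trigonometric polynomial} is a finite sum
$P(t)=\sum_\omega c_\omega e^{\imath\omega t}$ with distinct real frequencies
$\omega$. Unless all $c_\omega$ vanish, $P$ is a non-zero analytic function and
so has isolated zeros. The next lemma shows that it is also rarely small.

\begin{lem}\label{small}
If $P\ne0$ is a trigonometric polynomial, then
\[
\mu_P(\varepsilon):=\limsup_{T\to+\infty}
\frac{\lambda(\{t\in[0,T]:|P(t)|\le\varepsilon\})}{T}\longrightarrow0
\quad\text{as }\varepsilon\searrow0\,.
\]
\end{lem}

\begin{proof}
Otherwise there is an $\eta>0$ with $\mu_P(1/n)>\eta$ for all $n\in\N$. Cutting
$\R^+$ into unit intervals yields numbers $\tau_n$ for which
$E_n=\{t\in[0,1]:|P(\tau_n+t)|\le1/n\}$ has measure at least $\eta$. Along a
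subsequence, each $e^{\imath\omega\tau_n}$ converges to some $\zeta_\omega$ of
modulus one, and so
$P(\tau_n+t)\to Q(t):=\sum_\omega c_\omega\zeta_\omega e^{\imath\omega t}$. Along
this subsequence, the indicator function of $E_n$ tends to $0$ except possibly
at the finitely many zeros of $Q\ne0$ in $[0,1]$. By dominated convergence,
this contradicts $\lambda(E_n)\ge\eta$.
\end{proof}

Consequently, lower-order terms and powers of $t$ have no effect on BL. Similar
reductions for sequences appear in \cite[Lem.2.8]{B05} and \cite[Lem.2.6]{BE}.

\begin{lem}\label{lead}
Let $P\neq0$ be a real trigonometric polynomial, and $r,k\in\R$. Assume that
$f:\R^+\to\R$ is measurable, non-zero almost everywhere, and
\begin{equation}\label{asym}
f(t)=e^{rt}t^k\bigl(P(t)+o(1)\bigr)\quad\text{as }t\to+\infty\,.
\end{equation}
Then $f$ is $b$-Benford if and only if $f_0(t)=e^{rt}P(t)$ is.
\end{lem}

\begin{proof}
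Fix $s\in\R$. The function
$D(t)=\bigl||f(t)|^{\imath s}-t^{\imath ks}|f_0(t)|^{\imath s}\bigr|$ is at most
$2$. It tends to $0$ as $t\to+\infty$ within the set $\{|P|>\varepsilon\}$,
because there $f(t)/(t^kf_0(t))\to1$. Hence
$\limsup_TM_T(D)\le2\mu_P(\varepsilon)$ for all $\varepsilon>0$, and $M(D)=0$ by
Lemma \ref{small}.

Next, let $u$ be bounded and measurable with $M(u)=0$, so that
$U(T):=\int_1^Tu(t)\,{\rm d}t=o(T)$. For every $\kappa\in\R$,
\[
\int_1^Tt^{\imath\kappa}u(t)\,{\rm d}t
=T^{\imath\kappa}U(T)-\imath\kappa\int_1^Tt^{\imath\kappa}\,\frac{U(t)}{t}\,{\rm d}t
=o(T)\,.
\]
Taking $\kappa=\pm ks$ shows that $M(t^{\imath ks}|f_0|^{\imath s})=0$ if and only
if $M(|f_0|^{\imath s})=0$. Now apply (\ref{weyl}).
\end{proof}

\section{Characterizing BL for linear flows}\label{s3}

Given a finite non-empty set $\Omega\subset\R$ with $\Omega=-\Omega$, let
$V_\Omega$ be the space of real-valued trigonometric polynomials with frequencies
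in $\Omega$. It is the real span of the functions $\cos\omega t$ and
$\sin\omega t$ with $\omega\in\Omega$. On any finite-dimensional real vector
space, ``almost every'' refers to Lebesgue measure. The following proposition is
the heart of this note.

\begin{prop}\label{key}
For $\Omega$ as above and $r\in\R$, the following are equivalent:
\begin{enumerate}
\item $r\notin\frac{\ln b}{\pi}\spanQ\Omega$;
\item $e^{rt}P(t)$ is $b$-Benford for every $P\in V_\Omega\setminus\{0\}$;
\item $e^{rt}P(t)$ is $b$-Benford for almost every $P\in V_\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
To show (i)$\Rightarrow$(ii), fix $P\in V_\Omega\setminus\{0\}$ and
$s\in\frac{2\pi}{\ln b}\N$. The frequencies of $P^n$ lie in $\spanQ\Omega$, and
by (i) the number $-rs$ does not. Hence $M(e^{\imath rst}P^n)=0$ for all $n\ge0$.
As $P$ is real and bounded, the Weierstrass Approximation Theorem gives
$M(e^{\imath rst}F(P))=0$ for every continuous $F:\R\to\C$. Choose
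$F(x)=\max\{|x|,\varepsilon\}^{\imath s}$, which has modulus one and equals
$|x|^{\imath s}$ for $|x|>\varepsilon$. Then
\[
\limsup_{T\to+\infty}\,\bigl|M_T\bigl(e^{\imath rst}|P|^{\imath s}\bigr)\bigr|
\le2\mu_P(\varepsilon)\quad\forall\varepsilon>0\,,
\]
and (ii) follows from Lemma \ref{small} and (\ref{weyl}). The implication
(ii)$\Rightarrow$(iii) is trivial.

To show (iii)$\Rightarrow$(i), suppose that (iii) holds but
$r=\frac{\ln b}{\pi q}\sum_{\omega\in\Omega}p_\omega\omega$ with $q\in\N$ and
$p_\omega\in\Z$. Let $s=2\pi q/\ln b$ and
$\rho(t)=\sum_{\omega\in\Omega}e^{\imath\omega t}\in V_\Omega$. Multiplying out
$\rho^n$ yields
\[
N_n:=M\bigl(e^{\imath rst}\rho^n\bigr)
=\#\{(\omega_1,\dots,\omega_n)\in\Omega^n:\omega_1+\dots+\omega_n=-rs\}\,.
\]
Since $\Omega=-\Omega$, the number $-rs=-2\sum p_\omega\omega$ is a sum of
$2\sum|p_\omega|$ elements of $\Omega$, and pairs $\omega,-\omega$ can be appended
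to this sum at will. Therefore
\begin{equation}\label{pos}
N_n>0\quad\text{for all sufficiently large even }n\,.
\end{equation}

With a standard normal random variable $\xi$, define for $y\in\R$
\[
g(y)=\E\,|\xi+y|^{\imath s}
=\frac1{\sqrt{2\pi}}\int_\R|x|^{\imath s}e^{-(x-y)^2/2}\,{\rm d}x\,.
\]
The integral converges locally uniformly for $y\in\C$, so $g$ extends to an even
entire function $\sum_{n\ge0}g_ny^n$. On $\R$ it is bounded by $1$. It is not
constant, because $y^{-\imath s}g(y)=\E\,|1+\xi/y|^{\imath s}\to1$ as
$y\to+\infty$, whereas $y^{-\imath s}$ has no limit. Thus $g$ is not a polynomial,
that is,
\begin{equation}\label{inf}
g_n\ne0\quad\text{for infinitely many even }n\,.
\end{equation}

Now take independent standard normal variables $\xi_\omega,\xi'_\omega$
($\omega\in\Omega$), and let
\[
G(t)=\frac1{\sqrt{\#\Omega}}\sum\nolimits_{\omega\in\Omega}
\bigl(\xi_\omega\cos\omega t+\xi'_\omega\sin\omega t\bigr)\,.
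\]
For each $t$ the variable $G(t)$ is standard normal, since $\cos^2+\sin^2=1$.
Fix $y\in\R$. By Fubini's Theorem,
\begin{equation}\label{avg}
\E\,M_T\Bigl(\bigl|e^{rt}(G+y\rho)\bigr|^{\imath s}\Bigr)
=M_T\bigl(e^{\imath rst}g(y\rho)\bigr)\quad\forall T>0\,.
\end{equation}
Being the image of a standard normal vector under a linear map onto $V_\Omega$,
the random function $G$ has a density on $V_\Omega$, and so does $G+y\rho$. By
(iii), the function $e^{rt}(G+y\rho)$ is almost surely non-zero and $b$-Benford.
Hence the left side of (\ref{avg}) tends to $0$ as $T\to+\infty$, by
(\ref{weyl}) and dominated convergence. On the right side, the series
$g(y\rho(t))=\sum_ng_ny^n\rho(t)^n$ converges uniformly in $t$. It follows that
\[
\sum\nolimits_{n\ge0}g_nN_n\,y^n=0\quad\forall y\in\R\,.
\]
So $g_nN_n=0$ for every $n$, which is incompatible with (\ref{pos}) and
(\ref{inf}).
\end{proof}

To apply Proposition \ref{key} to the flow $\phi_t=e^{tA}$, it only remains to
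identify the signals. Write the minimal polynomial of $A$ as
$m(x)=\prod_{z\in\sigma(\phi)}(x-z)^{k_z+1}$; thus $k_z+1$ is the size of the
largest Jordan block for $z$.

\begin{lem}\label{sig}
The signals $H(\phi_\bullet)$ are precisely the functions
\begin{equation}\label{exp}
f(t)=\sum\nolimits_{z\in\sigma(\phi)}\sum\nolimits_{j=0}^{k_z}c_{z,j}\,t^je^{zt}
\quad\text{with }c_{z,j}\in\C\,,\ c_{\overline z,j}=\overline{c_{z,j}}\,.
\end{equation}
The coefficients $c_{z,j}$ are uniquely determined by $f$.
\end{lem}

\begin{proof}
The functions $t^je^{zt}$ in (\ref{exp}) form a basis for the complex solutions of
$m(\frac{\rm d}{{\rm d}t})f=0$, so (\ref{exp}) is the general real solution.
Every signal is a solution, as
$m(\frac{\rm d}{{\rm d}t})H(e^{tA})=H(m(A)e^{tA})=0$. Its initial values are
$H(A^j)$ for $0\le j<\deg m$. These can be any real numbers, because the matrices
$A^j$ with $0\le j<\deg m$ are linearly independent.
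\end{proof}

\begin{theorem}[Berger {\cite[Thm.3.2]{B15}}]\label{main}
Let $b\ge2$ be an integer and $\phi$ a linear flow on $\R^d$. The following are
equivalent:
\begin{enumerate}
\item $\sigma(\phi)$ is exponentially $b$-nonresonant;
\item Every signal $H(\phi_\bullet)$ is $b$-Benford or vanishes identically.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega_r$ be as in Lemma \ref{res}, with $\cZ=\sigma(\phi)$. By that lemma
and Proposition \ref{key}, (i) is equivalent to
\begin{equation}\label{pure}
e^{rt}P(t)\text{ is $b$-Benford for all }r\in\Re\,\sigma(\phi)\text{ and }
P\in V_{\Omega_r}\setminus\{0\}\,.
\end{equation}
The functions in (\ref{pure}) are non-zero signals by Lemma \ref{sig}, so (ii)
implies (\ref{pure}). Conversely, write any signal $f\ne0$ in the form
(\ref{exp}), and let $(r,k)$ be the lexicographically largest pair $(\Re z,j)$
with $c_{z,j}\ne0$. Then $f$ has isolated zeros and satisfies (\ref{asym}) with
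some $P\in V_{\Omega_r}\setminus\{0\}$. If (\ref{pure}) holds, then $f$ is
$b$-Benford by Lemma \ref{lead}.
\end{proof}

\begin{example}
Let $\sigma(\phi)=\{\alpha\pm\imath\beta\}$ with $\beta>0$, as in
\cite[Ex.3.4]{B15}. Here resonance means that $\alpha\pi/(\beta\ln b)=p/q$ with
$p\in\Z$ and $q\in\N$. In the proof of Proposition \ref{key} one then has
$\rho(t)=2\cos\beta t$ and $rs=2p\beta$, and (\ref{pos}) simply says that
$N_{2n}=\binom{2n}{n+p}$ is positive for large $n$.
\end{example}

Statement (iii) of Proposition \ref{key} also gives Berger's second
characterization. Let $(r,k)$ now be the lexicographically largest of the pairs
$(\Re z,k_z)$ with $z\in\sigma(\phi)$. The \emph{dominant spectrum} is
$\sigma_{\rm dom}(\phi)=\{z\in\sigma(\phi):\Re z=r,\ k_z=k\}$.

\begin{theorem}[Berger {\cite[Thm.3.11]{B15}}]
Let $b\ge2$ be an integer and $\phi$ a linear flow on $\R^d$. The following are
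equivalent:
\begin{enumerate}
\item $\sigma_{\rm dom}(\phi)$ is exponentially $b$-nonresonant;
\item $H(\phi_\bullet)$ is $b$-Benford for almost every observable $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\sigma_{\rm dom}(\phi)=r+\imath\Omega$, where $\Omega=-\Omega$. By Lemma
\ref{sig}, $H(\phi_t)=e^{rt}t^k(P_H(t)+o(1))$, and $H\mapsto P_H$ is a linear map
onto $V_\Omega$. Under such a map, a set is null exactly if its preimage is.
In view of Lemma \ref{lead}, (ii) therefore holds if and only if $e^{rt}P(t)$ is
$b$-Benford for almost every $P\in V_\Omega$. By Proposition \ref{key} and Lemma
\ref{res}, this is equivalent to (i).
\end{proof}

\section{Resonant flows are exceptional}\label{s4}

Denote by $\cR$ the set of all $A\in\R^{d\times d}$ whose spectrum fails to be
exponentially $b$-nonresonant for some $b$. If $A\notin\cR$, then by Theorem
\ref{main} every non-zero signal of $e^{tA}$ obeys BL in all bases. That $\cR$ is
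small is shown in \cite{B15} by means of real-analytic eigenvalue branches and
the perturbation $A+xI$. As it turns out, the perturbation alone is enough.

\begin{theorem}[Berger {\cite[Thm.4.1]{B15}}]
In $\R^{d\times d}$, the set $\cR$ is meagre and has Lebesgue measure zero.
\end{theorem}

\begin{proof}
For $b\ge2$ and $c\in\Q^d$, let $\cF_{b,c}$ consist of the matrices whose
eigenvalues, counted with algebraic multiplicity, can be listed as
$z_1,\dots,z_d$ in such a way that
\begin{equation}\label{line}
\Re z_1=\frac{\ln b}{\pi}\sum\nolimits_{j=1}^dc_j\Im z_j\,.
\end{equation}
By Lemma \ref{res}, these countably many sets cover $\cR$. Each of them is
closed: If $A_n\in\cF_{b,c}$ and $A_n\to A$, then the corresponding lists are
bounded, and any subsequential limit lists the eigenvalues of $A$ and satisfies
(\ref{line}). Replacing $A$ by $A+xI$ with $x\in\R$ adds $x$ to the left side of
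(\ref{line}) and leaves the right side unchanged. Hence every line $A+\R I$ meets
$\cF_{b,c}$ in at most $d!$ points. By Fubini's Theorem, $\cF_{b,c}$ is a nullset,
and being closed, it is nowhere dense.
\end{proof}

\end{document}
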